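\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[letterpaper]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat*{\section}{\large\scshape\centering}
\titleformat*{\subsection}{\scshape\centering}

\newtheoremstyle{caps}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{caps}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\s}{\succcurlyeq}
\newcommand{\dn}[1]{[\![#1]\!]}
\newcommand{\rax}[1]{\textup{(\textsc{#1})}}
\newcommand{\pr}[1]{\textup{(\texttt{#1})}}
\newenvironment{ax}[3]{\par\medskip\noindent\textbf{#1}---\textsc{#3} (\textsc{#2}).}{\par\medskip}

\title{Hypothetical Expected Utility by Sorting}
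\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize
This paper gives a short, self-contained proof of Piermont's characterization and identification theorem for hypothetical expected utility. Both parameters are read directly from the values of bets. The interpretation of a hypothesis consists of the states that add nothing to a bet on it. The probability is found by sorting the states from the worst to the best to bet on, and recording the value each adds to its predecessors. A telescoping sum verifies the representation, so neither an axiomatic theory of implication nor a measure extension theorem is needed.
\end{abstract}

\section{Introduction}

A decision maker (DM) who misunderstands an event will misprice a bet on it, even if her probabilities are sound. An observer of her choices therefore has two things to disentangle: what she takes each event to mean, and how likely she finds it. \citet{piermont} showed that they can be separated. In his model of \emph{hypothetical expected utility} (HEU), the DM reads a hypothesis $H\subseteq\W$ as a possibly larger set $\pi(H)$, and values a bet on $H$ at $\mu(\pi(H))$, where $\mu$ is a probability. His main result, Theorem 5, characterizes the model by four axioms and identifies $\pi$ and, on the relevant algebra, $\mu$.

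The original proof is indirect. It axiomatizes implication relations, matches them with interpretations, and connects both to preference; this takes three propositions, a preliminary theorem and three lemmas. It then defines a set function on the image of $\pi$, verifies inclusion--exclusion conditions of every order, and obtains $\mu$ from an extension theorem of \citet{konig}.

This paper proves the whole theorem by writing the parameters down. Let $\nu(H)$ be the sure payoff that the DM finds as good as a unit bet on $H$. Her interpretation of $H$ is the set of states whose addition leaves $\nu(H)$ unchanged. For her probability, number the states $1,\ldots,m$ so that $\nu(\{1\})\le\cdots\le\nu(\{m\})$, and give state $k$ the weight
\[
\nu(\{1,\ldots,k\})-\nu(\{1,\ldots,k-1\}).
\]
These weights are non-negative and sum to one. They define a probability on all of $\W$ from the outset, without reference to $\pi$, and so there is nothing to extend. That this probability is the right one follows from one observation about the ordering and a telescoping sum. The argument invokes no outside result beyond the inclusion--exclusion formula for probabilities, and it shows that the inclusion/exclusion axiom is needed only for pairs of hypotheses.

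Section \ref{sec:ex} illustrates the construction and explains why it works. Section \ref{sec:model} sets out the model, and Section \ref{sec:ax} states the axioms and the theorem. Earlier work is discussed in Section \ref{sec:lit}. The appendix contains the complete proof.

\section{Examples and Discussion of the Argument}
\label{sec:ex}

Both examples are adapted from \citet{piermont}. The first shows why the order matters, and the second what happens when there are ties.

\begin{example}[Disclosure]
\label{ex:disc}
A seller discloses one of two grades, $x$ or $y$, or stays silent, $z$, with probabilities $\frac13,\frac12,\frac16$. The buyer understands a disclosure but infers nothing from silence: $\pi(H)=H$ if $z\notin H$, and $\pi(H)=\W$ otherwise. She values bets on $x$, $y$ and $z$ at $\frac13$, $\frac12$ and $1$, so the states are already sorted. Bets on $\{x\}$, $\{x,y\}$ and $\W$ are worth $\frac13$, $\frac56$ and $1$, and the increments return her probabilities. Had $z$ been listed first, it would have received all the weight, including that of the states she confuses it with.
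\end{example}

\begin{example}[Monty Hall]
A contestant has picked door 1. In state $\w_{ij}$ the prize is behind door $i$ and door $j$ is opened. The states $\w_{12},\w_{23},\w_{13},\w_{32}$ have probabilities $\frac16,\frac13,\frac16,\frac13$. Suppose that $\pi$ adds both of $\w_{12},\w_{13}$ to any hypothesis containing either, and changes nothing else. Every single-state bet is then worth $\frac13$, so any order is allowed. The order above gives the weights $\frac13,\frac13,0,\frac13$. These differ from her probabilities only in how they divide $\{\w_{12},\w_{13}\}$, which no choice can reveal.
\end{example}

In general, adding $j$ to a bet also brings in, in the DM's mind, the other states of $\pi(\{j\})$. The danger is that $j$ is credited with the weight of some later state $i$. Sorting makes this harmless. If $i\in\pi(\{j\})$ and $j<i$, then
\[
\nu(\{i\})\le\nu(\{i,j\})=\nu(\{j\})\le\nu(\{i\}),
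\]
so also $j\in\pi(\{i\})$. Weight can thus be moved only between two states that belong to exactly the same interpreted hypotheses.

\section{The Model}
\label{sec:model}

\subsection{Notation}

The setting is that of \citet{piermont}. The state space $\W$ is finite and non-empty, and its subsets are \emph{hypotheses}. Braces around singletons are dropped where convenient. An \emph{act} is a map $f:\W\to\mathbb R_+$, with payoffs in utils, and $\s$ is a preference over all acts. The \emph{bet} $b_H$ is the indicator function of $H$, and $f\vee g$ is the pointwise maximum of $f$ and $g$.

A \emph{capacity} is a monotone function $\nu:2^\W\to[0,1]$ with $\nu(\emptyset)=0$ and $\nu(\W)=1$. The associated \emph{Choquet integral} is
\[
V_\nu(f)=\int_0^\infty\nu(\{f\ge t\})\,\mathrm dt .
\]
In particular, $V_\nu(\alpha b_H)=\alpha\nu(H)$ for $\alpha\ge0$. So if $V_\nu$ represents $\s$, then $\nu(H)$ is the only constant payoff indifferent to $b_H$, and $\s$ determines $\nu$.

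\subsection{Representation}

An \emph{interpretation} $\pi:2^\W\to2^\W$ is \emph{coherent} if, for all $H$ and $G$,
\begin{center}
\begin{tabular}{rl}
\textsc{Truth} \pr{T} & $H\subseteq\pi(H)$,\\[2pt]
\textsc{Introspection} \pr{I} & $\pi(\pi(H))=\pi(H)$,\\[2pt]
\textsc{Distribution} \pr{D} & $\pi(H\cup G)=\pi(H)\cup\pi(G)$.
\end{tabular}
\end{center}
Property \pr{D} makes $\pi$ monotone. The set $\pi(\emptyset)$ may be non-empty.

An \emph{HEU representation} of $\s$ is a pair $\langle\pi,\mu\rangle$, with $\pi$ coherent and $\mu$ a probability on $\W$, such that $\mu\circ\pi$ is a capacity, $V_{\mu\circ\pi}$ represents $\s$, and
\begin{equation}
\label{eq:null}
\mu(\pi(H)\mathbin{\triangle}\pi(G))=0\quad\text{implies}\quad\pi(H)=\pi(G).
\end{equation}

\subsection{Parameters from Preference}

Suppose that $V_\nu$ represents $\s$. Label the states $1,\ldots,m$ so that $\nu(1)\le\cdots\le\nu(m)$, breaking ties arbitrarily. Put $S_0=\emptyset$ and $S_k=\{1,\ldots,k\}$, and define
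\begin{equation}
\label{eq:star}
\pi^*(H)=\{\w\mid\nu(H\cup\{\w\})=\nu(H)\},
\qquad
\mu^*(k)=\nu(S_k)-\nu(S_{k-1}).
\end{equation}
For every capacity, $\pi^*$ satisfies \pr{T} and $\mu^*$ is a probability.

\section{Axioms}
\label{sec:ax}

The four axioms below are \textbf{A5}--\textbf{A8} of \citet{piermont}.

\begin{ax}{A1}{chq}{choquet}
There is a capacity $\nu$ such that $V_\nu$ represents $\s$.
\end{ax}

\begin{ax}{A2}{mod}{modularity}
$g\sim g\vee f$ implies $g\vee h\sim g\vee h\vee f$.
\end{ax}

\begin{ax}{A3}{rel}{relevance}
Whenever $h\vee h'\sim h\vee h'\vee f$, one can write $f=g\vee g'$ for acts $g,g'$ with $h\sim h\vee g$ and $h'\sim h'\vee g'$.
\end{ax}

For the last axiom, let $\dn{H}=\{F\mid b_H\sim b_{H\cup F}\}$ be the set of hypotheses that the DM treats as implying $H$. Given $H_1,\ldots,H_n$, let $I$ range over the non-empty subsets of $\{1,\ldots,n\}$, and let $H_I$ be a hypothesis with $\dn{H_I}=\bigcap_{i\in I}\dn{H_i}$. The proof shows that, under \textbf{A1}--\textbf{A3}, such a hypothesis exists and $\nu(H_I)$ does not depend on which is chosen.

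\begin{ax}{A4}{i/e}{inclusion / exclusion}
For any hypotheses $H_1,\ldots,H_n,F$ and numbers $\alpha^I\ge0$ with $b_{H_I}\sim\alpha^Ib_F$ for every $I$,\footnote{Since $\s$ ranks only non-negative payoffs, the conclusion applies when its right side is an act.}
\[
b_{H_1\cup\cdots\cup H_n}\sim\Big(\sum_I(-1)^{|I|+1}\alpha^I\Big)b_F .
\]
\end{ax}

\begin{theorem}
\label{thm:rep}
A preference has an HEU representation $\langle\pi,\mu\rangle$ if and only if it satisfies \textup{\textbf{A1}--\textbf{A4}}. In that case $\pi$ is unique, and $\mu$ is unique on the algebra generated by the image of $\pi$. Moreover, $\langle\pi^*,\mu^*\rangle$ is a representation.
\end{theorem}

The first two sentences are Piermont's theorem, and the third is the means of proving it. Since the sufficiency argument uses only a few instances of the axioms, it also gives the following.

\begin{corollary}
Theorem \ref{thm:rep} remains true if \rax{mod} and \rax{rel} are imposed only when the given acts are bets and $f$ is a bet on a single state, and \rax{i/e} only when $n=2$ and $F=\W$.
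\end{corollary}

\begin{remark}
Condition \eqref{eq:null} is part of Piermont's definition of HEU. A footnote there describes it as without loss of generality, but the theorem needs it. In Example \ref{ex:disc}, change the probabilities to $\frac12,\frac12,0$. Then $z$ adds no value to a bet on $\{x,y\}$, yet it adds value to a bet on $x$ and to a bet on $y$. So \rax{rel} fails for $f=b_z$.
\end{remark}

\section{Discussion and Related Literature}
\label{sec:lit}

The model, the axioms, and the characterization and uniqueness statements are due to \citet{piermont}, whose proof is the only earlier one I know. The necessity argument below shares with his the comparison of acts level set by level set, and the check of \rax{i/e}. Here the comparison is condensed into a state-by-state test, which settles \rax{mod} and \rax{rel} together. \citet{pzg} study subjective implication for bets on linguistic statements, where the state space is itself derived from preference.

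The map $\pi^*$ is the closure that \citet{kreps} associates with a preference over menus, and the argument that modularity makes it a closure operator is essentially his. It is also Piermont's interpretation, described one state at a time. \citet{cmy} and \citet{be} develop the connection between such preferences and closure operators.

Taking the increments of a set function along an ordering is the marginal-vector, or greedy, construction of \citet{edmonds} and \citet{shapley}. The extension of a modular function from a lattice of sets is classical \citep{pettis}, and for a finite lattice it can be carried out by taking increments along a maximal chain \citep[see][]{fujishige}. That is the closest antecedent of the telescoping step below. The contribution here is the ordering. Sorting by the values of single-state bets requires no knowledge of $\pi$ or of its image, and it works even though the sets $S_k$ need not belong to that image.

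\appendix

\section{Proofs}

\noindent\emph{Proof of Theorem \ref{thm:rep}.} Two observations about a coherent $\pi$ serve both directions. First, its image $\Pi$ is its set of fixed points, by \pr{I}. This family contains $\W$, and it is closed under intersections because $P\cap Q\subseteq\pi(P\cap Q)\subseteq\pi(P)\cap\pi(Q)=P\cap Q$ for $P,Q\in\Pi$. Second, suppose that $V_\nu$ represents $\s$ and that, for all $H$ and $F$,
\begin{equation}
\label{eq:key}
\nu(H\cup F)=\nu(H)\quad\text{if and only if}\quad F\subseteq\pi(H).
\end{equation}
Then $\dn{H}$ consists of the subsets of $\pi(H)$, so the requirement defining $H_I$ reads
\begin{equation}
\label{eq:meet}
\pi(H_I)=\bigcap_{i\in I}\pi(H_i).
\end{equation}
It can always be met, since the right side belongs to $\Pi$.

\medskip
\textbf{Necessity.} Let $\langle\pi,\mu\rangle$ be an HEU representation. Then \rax{chq} holds with $\nu=\mu\circ\pi$. By \pr{D} and \eqref{eq:null}, we have $\nu(H\cup F)=\nu(H)$ exactly when $\pi(F)\subseteq\pi(H)$. By \pr{T}, \pr{I} and monotonicity, this is equivalent to $F\subseteq\pi(H)$. So \eqref{eq:key} holds.

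For acts $h$ and $f$, the difference $V_\nu(h\vee f)-V_\nu(h)$ is the integral over $t>0$ of
\[
\nu(\{h\ge t\}\cup\{f\ge t\})-\nu(\{h\ge t\}),
\]
a non-negative, left-continuous step function. By \eqref{eq:key}, the integral vanishes exactly when $\{f\ge t\}\subseteq\pi(\{h\ge t\})$ for all $t>0$. As $\pi$ is monotone, each state $\w$ need only be tested at $t=f(\w)$:
\begin{equation}
\label{eq:test}
h\sim h\vee f\quad\text{if and only if}\quad\w\in\pi(\{h\ge f(\w)\})\ \text{ for all }\w.
\end{equation}
A state with $f(\w)=0$ passes this test automatically.

\rax{mod}. The right side of \eqref{eq:test} is preserved when $h$ increases.

\rax{rel}. Let $h\vee h'\sim h\vee h'\vee f$. By \eqref{eq:test} and \pr{D}, each $\w$ lies in $\pi(\{h\ge f(\w)\})$ or in $\pi(\{h'\ge f(\w)\})$. Let $g$ equal $f$ where the first alternative holds and $0$ elsewhere, and let $g'=f-g$. Then $f=g\vee g'$, and \eqref{eq:test} gives $h\sim h\vee g$ and $h'\sim h'\vee g'$.

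\rax{i/e}. By \pr{D}, the inclusion--exclusion formula for $\mu$, and \eqref{eq:meet},
\[
\nu\Big(\bigcup_iH_i\Big)=\mu\Big(\bigcup_i\pi(H_i)\Big)=\sum_I(-1)^{|I|+1}\nu(H_I)=\Big(\sum_I(-1)^{|I|+1}\alpha^I\Big)\nu(F).
\]

\medskip
\textbf{Sufficiency.} Assume the axioms, and write $\pi,\mu$ for the $\pi^*,\mu^*$ of \eqref{eq:star}.

\emph{Coherence.} Property \pr{T} holds by definition. Applied to $g=b_H$, $h=b_G$ and $f=b_\w$, \rax{mod} gives $\pi(H)\subseteq\pi(H\cup G)$, so $\pi$ is monotone. If $\w\in\pi(H\cup G)$, apply \rax{rel} to $h=b_H$, $h'=b_G$ and $f=b_\w$. When two non-negative acts have maximum $b_\w$, one of them equals $b_\w$. Hence $\w\in\pi(H)\cup\pi(G)$, and \pr{D} follows.

Next, \eqref{eq:key} holds. The `only if' part is the monotonicity of $\nu$. For the `if' part, add the states of $F$ to $H$ one at a time; since $\pi$ is monotone, no addition changes $\nu$. Taking $F=\pi(H)$ yields
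\begin{equation}
\label{eq:inv}
\nu(\pi(H))=\nu(H).
\end{equation}
Thus $\nu(\pi(\pi(H)))=\nu(H)$, and \eqref{eq:key} gives $\pi(\pi(H))\subseteq\pi(H)$. With \pr{T}, this proves \pr{I}.

\emph{Sorting.} Fix $P\in\Pi$. For $1\le k\le m$,
\begin{equation}
\label{eq:sort}
\pi(P\cap S_k)=P\cap\pi(S_k).
\end{equation}
The left side is contained in the right by monotonicity. Conversely, let $i\in P\cap\pi(S_k)$. If $i\le k$, then $i\in P\cap S_k\subseteq\pi(P\cap S_k)$. Otherwise \pr{D} provides $j\le k<i$ with $i\in\pi(j)$, and the ordering of the states gives
\[
\nu(i)\le\nu(\{i,j\})=\nu(j)\le\nu(i).
\]
So $j\in\pi(i)\subseteq P$, and therefore $i\in\pi(j)\subseteq\pi(P\cap S_k)$.

\emph{Telescoping.} Take $H_1=P$ and $H_2=S_k$. By \eqref{eq:meet}, \eqref{eq:inv} and \eqref{eq:sort}, the three numbers $\nu(H_I)$ are $\nu(P)$, $\nu(S_k)$ and $\nu(P\cap S_k)$, however the $H_I$ are chosen. Use them as the $\alpha^I$ in \rax{i/e}, with $F=\W$. Their signed sum is non-negative, and we obtain
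\[
\nu(P\cup S_k)=\nu(P)+\nu(S_k)-\nu(P\cap S_k).
\]
This also holds, trivially, for $k=0$. If $k\in P$, then $P\cup S_k=P\cup S_{k-1}$, so subtracting the equations for $k$ and $k-1$ leaves
\[
\nu(P\cap S_k)-\nu(P\cap S_{k-1})=\nu(S_k)-\nu(S_{k-1})=\mu(k).
\]
If $k\notin P$, the leftmost difference is zero. Summing over $k$ gives $\nu(P)=\mu(P)$. By \eqref{eq:inv}, then, $\nu=\mu\circ\pi$.

It remains to check \eqref{eq:null}. If $P,Q\in\Pi$ and $\mu(P\mathbin{\triangle}Q)=0$, then \pr{D} gives $\nu(P\cup Q)=\mu(P\cup Q)=\mu(P)=\nu(P)$. So $Q\subseteq P$ by \eqref{eq:key}, and $P=Q$ by symmetry.

\medskip
\textbf{Uniqueness.} The preference determines $\nu$, and every representation $\langle\pi,\mu\rangle$ satisfies \eqref{eq:key}. Taking $F$ to be a singleton shows that $\pi=\pi^*$. Also, $\mu=\nu$ on $\Pi$. The indicator of an atom of the algebra generated by $\Pi$ is a product of factors $b_P$ and $1-b_P$ with $P\in\Pi$. Since $\Pi$ contains $\W$ and is closed under intersections, this product expands into a linear combination of indicators of members of $\Pi$. So $\nu$ determines $\mu$ on every atom, and hence on the algebra. \hfill$\blacksquare$

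\end{document}
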